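\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Multiplicative automatic sequences: an elementary proof]{An elementary proof of the classification of multiplicative automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary and self-contained proof of the Konieczny--Lema\'nczyk--M\"ullner classification of multiplicative automatic sequences.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-th term of an automatic sequence is computed by a finite automaton from the digits of $n$. The $n$-th term of a multiplicative\footnote{That is, $a(mn)=a(m)a(n)$ whenever $m$ and $n$ are coprime.} sequence is computed from the prime factorisation of $n$. These two descriptions of an integer have little in common, so one expects few sequences to have both properties.

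The completely multiplicative case was understood first. Schlage-Puchta \cite{SP} proved almost periodicity for sequences without zeros, and Li \cite{Li} gave a classification. For general multiplicative automatic sequences, Bell, Bruin and Coons \cite{BBC} conjectured that the values at primes are those of an eventually periodic sequence. This was confirmed by Konieczny \cite{Kon} and by Klurman and Kurlberg \cite{KK}. Starting from the main result of \cite{Kon}, Konieczny, Lema\'nczyk and M\"ullner then obtained the full answer.

\begin{theorem}[{\cite[Theorem 1.1]{KLM}}]\label{th:main}
For every multiplicative automatic sequence $a\colon\N\to\C$ there is a prime $p$ such that $a$ is $p$-automatic and
\begin{equation}\label{eq:form}
 a(n)=f_1(\nu_p(n))\cdot f_2\big(n/p^{\nu_p(n)}\big)\qquad(n\in\N).
\end{equation}
Here $f_1\colon\N_0\to\C$ and $f_2\colon\N\to\C$ are eventually periodic, $f_1(0)=1$, and $f_2$ is multiplicative and zero on the multiples of $p$. Conversely, all such $p,f_1,f_2$ define through \eqref{eq:form} a multiplicative $p$-automatic sequence. If $a$ is not eventually periodic, then it determines $p$, $f_1$ and $f_2$.
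\end{theorem}

The known proof of this theorem rests on deep analytic number theory. Both \cite{Kon} and \cite{KK} find a Dirichlet character by applying a theorem of Elliott and Kish \cite{EK}, which depends on Tao's logarithmically averaged two-point Elliott theorem \cite{Tao}. Even in the completely multiplicative case, \cite{Li} appeals to the ergodic-theoretic work of Frantzikinakis and Host \cite{FH}. Sequences with many zeros need a separate long argument, carried out in \cite{Kon} through the structure theory of arid sets. The deduction in \cite{KLM} then adds a case analysis and Cobham's theorem on independent bases. We know of no other proof. In particular, the recent extension to Mahler series by Bell and Smertnig \cite{BS} takes Theorem \ref{th:main} as an input.

We prove Theorem \ref{th:main} without using any of these results, and the Bell--Bruin--Coons conjecture is reproved along the way. The only tools are the pigeonhole principle, Euler's theorem, the Chinese Remainder Theorem, and the density modulo $1$ of the multiples of an irrational number.

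The main new step is the proof of Proposition \ref{pr:character}, which replaces all of the analytic input. We study the factor by which $a(y)$ changes when the digits of an integer $w$ are written in front of those of $y$. For a suitable $w$, a loop in the automaton makes this factor equal to $1$ whenever $y$ has certain leading digits. Multiplicativity shows that the factor is unchanged when $y$ is multiplied by a suitable power $z^d$. Repeated multiplication by $z^d$ produces any leading digits we like, so the condition on the leading digits can be dropped. A second new step, the first half of Lemma \ref{le:nonzero}, makes arid sets unnecessary. The remaining steps adapt earlier ideas, which are credited where they occur.

Section \ref{s:auto} contains what we need about automatic sequences. In Section \ref{s:comments} we reduce the theorem to a statement about periodicity, and in Section \ref{s:aux} we construct the Dirichlet character. Sections \ref{s:dense} and \ref{s:sparse} complete the dense and the sparse case. Two by-products are noted in Section \ref{s:remarks}.

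\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The letters $p,q$ are reserved for primes, and $\nu_p(n)$ is the exponent of $p$ in $n$. All bases are integers $\geq2$, and expansions have no leading zeros. A sequence defined on $\N$ is given the value $0$ at $0$.

\section{Automatic sequences}\label{s:auto}

The \emph{$\lambda$-kernel} of a sequence $f$ consists of the sequences
\[
 n\mapsto f(n\lambda^k+r)\quad(n\in\N_0),\qquad\text{where } k\geq0,\ 0\leq r<\lambda^k .
\]
We call $f$ \emph{$\lambda$-automatic} if its $\lambda$-kernel is finite, and \emph{automatic} if this holds for some base $\lambda$. This agrees with the definition by automata \cite[Theorem 6.6.2]{AS}.

An automatic sequence has finitely many values, since each value is the initial term of a member of the kernel. An eventually periodic sequence, say with period $D$, is automatic in every base. Indeed, for large $k$ the sequence displayed above is determined by $f(r)$ and the residues of $\lambda^k$ and $r$ modulo $D$.

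Given $f$ and $\lambda$, we write $u\sim v$ for $u,v\in\N_0$ if $g(u)=g(v)$ for every $g$ in the $\lambda$-kernel of $f$. In particular, $u\sim v$ implies $f(u)=f(v)$. This is the usual Myhill--Nerode equivalence for an automaton that reads the most significant digit first.

\begin{lemma}\label{le:auto}
Let $f$ be $\lambda$-automatic. Then:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} the relation $\sim$ has finitely many classes;
\item\label{A2} if $u\sim v$, $k\geq 0$ and $0\leq r<\lambda^k$, then $u\lambda^k+r\sim v\lambda^k+r$.
\end{enumerate}
After $\lambda$ is replaced with a suitable power, we also have:
\begin{enumerate}[label=\textup{(A\arabic*)},start=3]
\item\label{A3} if $\lambda\mid u$, then $u\lambda^k\sim u$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel has finitely many members, each with finitely many values, which gives \ref{A1}. If $g$ is in the kernel, then so is $n\mapsto g(n\lambda^k+r)$, which gives \ref{A2}.

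The map $g(n)\mapsto g(\lambda n)$ sends the finite kernel to itself, so one of its iterates is idempotent. Thus, for some $m\geq1$, we have $g(\lambda^{2m}n)=g(\lambda^mn)$ for all $n$ and all $g$ in the $\lambda$-kernel. Since this kernel contains the $\lambda^m$-kernel, $f$ is $\lambda^m$-automatic and \ref{A3} holds in base $\lambda^m$.
\end{proof}

\section{Comments on the main theorem}\label{s:comments}

The converse part of Theorem \ref{th:main} is a direct computation, as in \cite[Section 3]{KLM}.

\begin{lemma}\label{le:converse}
If $p,f_1,f_2$ are as in Theorem \ref{th:main}, then the sequence $a$ defined by \eqref{eq:form} is multiplicative and $p$-automatic.
\end{lemma}

\begin{proof}
The second factor in \eqref{eq:form} is multiplicative. So is the first, because $f_1(0)=1$ and $p$ divides at most one of two coprime integers.

The sequence $n\mapsto a(p^kn)$ is determined by the shift $j\mapsto f_1(j+k)$, and $f_1$ has finitely many shifts. If $0<r<p^k$ and $j=\nu_p(r)$, then
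\[
 a(p^kn+r)=f_1(j)\,f_2(p^{k-j}n+r/p^j).
\]
This is a value of $f_1$ times a member of the finite $p$-kernel of $f_2$. Hence the $p$-kernel of $a$ is finite.
\end{proof}

The rest of the theorem comes down to the following statement.

\begin{proposition}\label{pr:key}
Let $a$ be multiplicative and $\lambda$-automatic with $a(1)=1$, and let $p$ be any prime factor of $\lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{K1} The sequence $n\mapsto a(n)1_{p\nmid n}$ is eventually periodic.
\item\label{K2} If $a$ is automatic in some base $\lambda'$ which is not a power of $p$, then $a$ is eventually periodic.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Proposition \ref{pr:key}]
If $a=0$, take $f_1=1$, $f_2=0$ and any $p$. Otherwise $a(1)=1$. Choose a base $\lambda$ for $a$ and a prime $p\mid\lambda$, and put
\begin{equation}\label{eq:f1f2}
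 f_1(j)=a(p^j),\qquad f_2(n)=a(n)1_{p\nmid n}.
\end{equation}
Then \eqref{eq:form} holds, $f_1(0)=1$, and $f_2$ is multiplicative. By \ref{K1}, $f_2$ is eventually periodic.

By \ref{K2}, either $\lambda$ is a power of $p$ or $a$ is eventually periodic. In both cases $a$ is automatic in a base which is a power of $p$. Hence there are $i<j$ with $a(p^in)=a(p^jn)$ for all $n$, and so $f_1$ is eventually periodic. Lemma \ref{le:converse} now shows that $a$ is $p$-automatic.

Finally, suppose that $a$ is not eventually periodic. A decomposition with a prime $p'\neq p$ would make $a$ $p'$-automatic, contrary to \ref{K2}. For the prime $p$, evaluating \eqref{eq:form} first at integers coprime to $p$ and then at powers of $p$ forces \eqref{eq:f1f2}.
\end{proof}

From now on $a$, $\lambda$ and $p$ are as in Proposition \ref{pr:key}. Passing to a power of $\lambda$, we assume that the relation $\sim$ attached to $a$ satisfies \ref{A1}--\ref{A3}. We let $S$ be the number of its classes.

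\begin{definition}
A prime $q$ is \emph{active} if $a(q^\gamma)\neq0$ for some $\gamma\geq1$. The sequence $a$ is \emph{dense} if infinitely many primes are active, and \emph{sparse} otherwise.
\end{definition}

\section{Auxiliary lemmata}\label{s:aux}

In this section $a$ is dense. We show that, away from finitely many primes, $a$ has no zeros, is completely multiplicative, and agrees with a Dirichlet character.

\subsection{Large primes}
The first proof uses multiplicativity to find two different loops at one state of the automaton. Multipliers congruent to $1$ modulo a high power of the base also appear in \cite[Section 2]{KK}. That two loops lead to every residue class was observed in \cite[Section 2]{Kon}.

\begin{lemma}\label{le:nonzero}
There is a positive multiple $x$ of $\lambda$ such that $a(m)\neq0$ for all $m\in\N$ coprime to $x$.
\end{lemma}

\begin{proof}
For every $W\in\N$ there is $c>1$ with $c\equiv1\pmod W$ and $a(c)\neq0$. Indeed, some invertible residue class modulo $W$ contains powers of infinitely many different primes at which $a$ is nonzero. We multiply $\varphi(W)$ of these, taken pairwise coprime, and use Euler's theorem.

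Suppose that $a(n)\neq0$ and that $n$ has $k$ digits in base $\lambda$. Take $c$ as above for $W=n\lambda^{k+1}$. Then $a(cn)=a(c)a(n)\neq0$, and $cn=w\lambda^k+n$ for a positive multiple $w$ of $\lambda$. Starting from $1$ and repeating this $S+1$ times, we obtain $n$ with $a(n)\neq0$ whose expansion is a concatenation
\[
 w_0\,w_1\cdots w_S\,1,
\]
where each $w_i$ is the expansion of a positive multiple of $\lambda$. Two of the $S+1$ prefixes $w_0\cdots w_i$ represent equivalent integers. If $u$ is the smaller one, then
\[
 u\sim u\lambda^\ell+x,\qquad n=u\lambda^k+r
\]
for some $k,\ell\geq1$, $0<x<\lambda^\ell$ and $0<r<\lambda^k$, and $\lambda$ divides both $u$ and $x$. For $v\sim u$ and $t\geq\ell$, properties \ref{A2} and \ref{A3} give $v\lambda^{t-\ell}\sim u$, and therefore
\begin{equation}\label{eq:loop}
 v\lambda^t+x\sim u\lambda^\ell+x\sim u .
\end{equation}

Let $m$ be coprime to $x$, and hence to $\lambda$. Choose $t\geq\ell$ with $\lambda^t\equiv1\pmod{m^2}$. By \eqref{eq:loop}, the set of residues modulo $m^2$ of the integers $v\sim u$ is closed under adding $x$, so it contains all residues. Pick $v\sim u$ with $v\lambda^k+r\equiv m\pmod{m^2}$. Then $v\lambda^k+r=mm'$ with $m'$ coprime to $m$, and \ref{A2} gives $a(m)a(m')=a(n)\neq0$.
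\end{proof}

Put $h=x\cdot(S^2)!$, and write $\cC$ for the set of positive integers coprime to $h$. Note that $\lambda\mid h$. The next lemma, and the exchange of digits that proves it, are due to Konieczny \cite[Section 3]{Kon}. We give a shortened argument.

\begin{lemma}\label{le:complete}
We have $a(mn)=a(m)a(n)\neq0$ for all $m,n\in\cC$.
\end{lemma}

\begin{proof}
In view of Lemma \ref{le:nonzero}, it suffices to prove that $a(q^{\gamma+1})=a(q)a(q^\gamma)$ for $q\nmid h$ and $\gamma\geq1$. Since $q>S^2$, there are $0\leq u<v<q$ with $u\sim v$ and $qu\sim qv$. Take $k$ with $\lambda^k>q^{\gamma+2}x$, and then $0\leq r<q^{\gamma+1}x$ such that
\[
 n:=u\lambda^k+r\equiv q^\gamma\pmod{q^{\gamma+1}x}.
\]
The integer $n':=v\lambda^k+r=n+(v-u)\lambda^k$ is not divisible by $q$. As $qr<\lambda^k$, property \ref{A2} gives $n\sim n'$ and $qn\sim qn'$. Hence
\[
 a(qn)=a(qn')=a(q)a(n')=a(q)a(n).
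\]
Now $n=q^\gamma m$ with $m\equiv1\pmod{qx}$, and we may cancel $a(m)\neq0$.
\end{proof}

\subsection{The Dirichlet character}
We come to the step for which \cite{Kon} and \cite{KK} use the Elliott--Kish theorem.

\begin{proposition}\label{pr:character}
There are a multiple $Q$ of $h$ and a Dirichlet character $\chi$ modulo $Q$ such that $a(n)=\chi(n)$ for all $n\in\N$ coprime to $Q$.
\end{proposition}

\begin{proof}
For $w\in h\N$ and $y\in\cC$ put
\[
 F(w,y)=\frac{a(w\lambda^N+y)}{a(y)},\qquad\text{where }\lambda^N>y .
\]
By \ref{A3} and \ref{A2}, this does not depend on $N$. Since $w\lambda^N+y\in\cC$, Lemma \ref{le:complete} and \ref{A2} give, respectively,
\begin{align}
 F(zw,zy)&=F(w,y) &&\text{for } z\in\cC,\label{eq:F1}\\
 F(w',y)&=F(w,y) &&\text{for } w'\in h\N \text{ with } w'\sim w.\label{eq:F2}
\end{align}

\emph{Step 1: there are $e\in h\N$ and $u\in\N$ such that $F(e,y)=1$ for every $y\in\cC$ whose expansion begins with that of $u$.}
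For $i\geq1$, let $u_i\in h\N$ be the integer obtained by writing the expansion of $h$ down $i$ times. Choose $i<j$ with $u_i\sim u_j$, and put $u=u_i$ and $e=u_{j-i}$. If $u$ has $\ell$ digits, then $u\sim e\lambda^\ell+u$. For $y=u\lambda^k+r$ with $0\leq r<\lambda^k$, property \ref{A2} gives $y\sim e\lambda^{k+\ell}+y$. As $y<\lambda^{k+\ell}$, the claim follows.

\emph{Step 2: $a(\lambda ez+1)=1$ for every $z\in\cC$ with $z>1$.}
Put $w=ez$, and choose $i\geq0$ and $d\geq1$ with $wz^i\sim wz^{i+d}$. By \eqref{eq:F1} and \eqref{eq:F2}, for every $y\in\cC$,
\[
 F(w,y)=F(wz^{i+d},z^{i+d}y)=F(wz^i,z^{i+d}y)=F(w,z^dy).
\]
Consequently, for every $m\geq1$,
\[
 a(\lambda ez+1)=F(ez,1)=F(ez,z^{dm})=F(e,z^{dm-1}).
\]
Since $z>1$ is coprime to $\lambda$, the number $d\log_\lambda z$ is irrational, and its large multiples are dense modulo $1$. Hence there are $m\geq1$ and $k\geq0$ with
\[
 u\lambda^k\leq z^{dm-1}<(u+1)\lambda^k .
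\]
For this $m$, Step 1 gives $F(e,z^{dm-1})=1$.

\emph{Step 3: conclusion.}
Put $Q=\lambda eh$ and $n_0=\lambda e(h+1)+1$. Step 2 with $z=h+1,2h+1,\dots$ shows that $a=1$ on $n_0+Q\N_0$. If $n\equiv1\pmod Q$, then $nn_0$ lies in this progression, so $a(n)=a(n)a(n_0)=a(nn_0)=1$.

Now let $m\equiv m'\pmod Q$ be coprime to $Q$, and let $\overline m\in\N$ be their inverse modulo $Q$. Then $a(m)a(\overline m)=1=a(m')a(\overline m)$, so $a(m)=a(m')$. Together with Lemma \ref{le:complete}, this says that $a$ induces a character of the group of units modulo $Q$.\footnote{For more on the passage from a constant progression to a character, see \cite[Section 1]{KKL}.}
\end{proof}

\section{Proof of the main theorem in the dense case}\label{s:dense}

Let $a$ be dense, and let $Q$ and $\chi$ be given by Proposition \ref{pr:character}. As in \cite[Section 5]{KLM}, we split $a$ into one factor for each prime $q\mid Q$. Defining the factors by congruences lets us merge the two pigeonhole arguments used there into one, with no character computations.

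If $n=m\prod_{q\mid Q}q^{\nu_q(n)}$, then
\begin{equation}\label{eq:explicit}
 a(n)=\chi(m)\prod_{q\mid Q}a\big(q^{\nu_q(n)}\big).
\end{equation}
It follows that
\begin{equation}\label{eq:local}
 a(n')=a(n)\quad\text{if } n'\equiv n \pmod{q^{\nu_q(nQ)}}\text{ for all } q\mid Q,
\end{equation}
because these congruences preserve the valuations $\nu_q(n)$ for $q\mid Q$ and the residue of $m$ modulo $Q$.

For $q\mid Q$ let $Q_q=Q/q^{\nu_q(Q)}$. Given $n\in\N$, choose $n_q\in\N$ with
\begin{equation}\label{eq:nq}
 n_q\equiv n\pmod{q^{\nu_q(nQ)}},\qquad n_q\equiv1\pmod{Q_q},
\end{equation}
and put $a_q(n)=a(n_q)$. By \eqref{eq:local}, the choice of $n_q$ does not matter. From the definition,
\begin{equation}\label{eq:aq}
 a_q(n')=a_q(n)\quad\text{if } n'\equiv n\pmod{q^{\nu_q(nQ)}}.
\end{equation}
The product $n'=\prod_{q\mid Q}n_q$ satisfies the congruences in \eqref{eq:local}, since $q^{\nu_q(n)}$ divides $n_q$ and the other factors are $1$ modulo $q^{\nu_q(Q)}$. No prime factor of $Q$ divides two of the $n_q$, so \eqref{eq:explicit} gives $a(n')=\prod_{q\mid Q} a(n_q)$. Thus
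\begin{equation}\label{eq:product}
 a(n)=\prod_{q\mid Q}a_q(n).
\end{equation}

\begin{lemma}\label{le:periodic}
Let $q\mid Q$. If $a$ is automatic in some base $\lambda'$ which is not a power of $q$, then $a_q$ is periodic.
\end{lemma}

\begin{proof}
Write $\lambda'=q^\alpha\mu$ with $\alpha\geq0$, $q\nmid\mu$ and $\mu>1$. At least $\lfloor\mu^k/Q_q\rfloor$ integers $0\leq r<q^{\alpha k}\mu^k$ satisfy
\[
 q^{\alpha k}\mid r,\qquad r\equiv1\pmod{Q_q}.
\]
For large $k$, two of them, say $r<r+d$, give the same member of the $\lambda'$-kernel. Then $q^{\alpha k}Q_q\mid d$, and
\begin{equation}\label{eq:shift}
 a(m)=a(m+d)\quad\text{for all } m\in\N \text{ with } m\equiv r\pmod{q^{\alpha k}\mu^k}.
\end{equation}

Put $\gamma=\nu_q(dQ)>\alpha k$, and let $n$ be a multiple of $q^\gamma$. By the Chinese Remainder Theorem, we can choose $n_q$ in \eqref{eq:nq} so that $n_q\equiv r\pmod{\mu^kQ_q}$. As $q^\gamma\mid n_q$, we may take $m=n_q$ in \eqref{eq:shift}. Moreover, $n_q+d$ is congruent to $d$ modulo $q^{\nu_q(dQ)}$ and to $1$ modulo $Q_q$, so it is an admissible choice of $d_q$. Therefore
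\[
 a_q(n)=a(n_q)=a(n_q+d)=a_q(d).
\]
So $a_q$ is constant on the multiples of $q^\gamma$. For all other $n$ we have $a_q(n+q^\gamma Q)=a_q(n)$ by \eqref{eq:aq}. Hence $q^\gamma Q$ is a period of $a_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key} in the dense case]
Recall that $p\mid\lambda\mid Q$. The base $\lambda$ is not a power of any prime $q\neq p$, so all factors in \eqref{eq:product} other than $a_p$ are periodic. By \eqref{eq:aq}, the sequence $a_p(n)1_{p\nmid n}$ has period $Q$. This proves \ref{K1}. Under the hypothesis of \ref{K2}, Lemma \ref{le:periodic} applies to $a_p$ as well, and $a$ is periodic.
\end{proof}

\section{Proof of the main theorem in the sparse case}\label{s:sparse}

Now let $a$ be sparse. As in \cite[Section 6]{KLM}, we pump a block of digits. The valuations of the resulting integers are bounded in the manner of \cite[Section 2]{Kon} and of P\'olya's classical argument on prime divisors of linear recurrences \cite{Pol}.

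\begin{lemma}\label{le:sparse}
Let $\kappa$ be any base in which $a$ is automatic. Then only finitely many $n$ satisfy $a(n)\neq0$ and $\kappa\nmid n$.
\end{lemma}

\begin{proof}
In this proof $\sim$ refers to the base $\kappa$, and only \ref{A1} and \ref{A2} are used. Suppose that there are arbitrarily large such $n$. For one of them, two of the positive integers of the form $\lfloor n/\kappa^k\rfloor$ with $k\geq1$ are equivalent. Thus
\[
 n=(u\kappa^\ell+v)\kappa^k+r,\qquad u\kappa^\ell+v\sim u,
\]
where $u,k,\ell\geq1$, $0\leq v<\kappa^\ell$ and $0\leq r<\kappa^k$. Define $u_0=u$, $u_{j+1}=u_j\kappa^\ell+v$ and $n_j=u_j\kappa^k+r$. By \ref{A2}, for all $j$ we have $u_j\sim u$, and so $a(n_j)=a(n)\neq0$. Hence every prime factor of $n_j$ is active.

Summing a geometric series gives
\[
 (\kappa^\ell-1)n_j=A\kappa^{j\ell}+B,
\]
where $A=\big((\kappa^\ell-1)u+v\big)\kappa^k>0$ and $B=(\kappa^\ell-1)r-v\kappa^k$. Here $A+B=(\kappa^\ell-1)n_0\neq0$. Also $B\neq0$, because $B\equiv-n\pmod\kappa$.

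Fix a prime $q$, and let $j$ tend to infinity through the factorials. Modulo any given power of $q$, the number $\kappa^{j\ell}$ is eventually $0$ if $q\mid\kappa$, and eventually $1$ otherwise. So $\nu_q(A\kappa^{j\ell}+B)$ is eventually equal to $\nu_q(B)$ or to $\nu_q(A+B)$, and $\nu_q(n_j)$ stays bounded. Since there are finitely many active primes, $n_j$ stays bounded along the factorials. This contradicts $A>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key} in the sparse case]
If $p\nmid n$, then $\lambda\nmid n$. By Lemma \ref{le:sparse} with $\kappa=\lambda$, the sequence $a(n)1_{p\nmid n}$ has finite support, which proves \ref{K1}. In \ref{K2}, no power of $p$ is divisible by $\lambda'$. The lemma with $\kappa=\lambda'$ therefore gives $a(p^j)=0$ for large $j$. By multiplicativity, $a$ itself then has finite support.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

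\section{Remarks}\label{s:remarks}

\subsection{The Bell--Bruin--Coons conjecture}
A sparse sequence vanishes at every $n>1$ without small prime factors, by definition. A dense one agrees with a Dirichlet character at all such $n$, by Proposition \ref{pr:character}. So Sections \ref{s:auto} and \ref{s:aux} alone prove the conjecture, in the strong form obtained in \cite{Kon} and \cite{KK}.

\subsection{Other fields}
The values of $a$ were only compared, multiplied and divided. The proof therefore applies unchanged to sequences with values in any field, provided characters take values in that field. This form of the theorem is derived from the complex case in \cite[Section 2]{BS}.

\end{document}
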